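\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{lemma:key}{Lemma \ref{lemma_key}}
\newtheorem*{thm:normal}{Theorem \ref{thm_normal}}
\newtheorem*{cor:normal}{Corollary \ref{cor_normal}}
\newtheorem*{thm:solvable}{Theorem \ref{thm_solvable}}
\newtheorem*{thm:cover}{Theorem \ref{thm_cover}}
\newtheorem*{cor:cover}{Corollary \ref{cor_cover}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Polishability and $E_1$]{$E_1$ is the only obstruction to Polishability of a Borel normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
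Let $H$ be a Borel normal subgroup of a Polish group. Either $H$ is Polishable, or the equivalence relation $E_1$ embeds continuously into the coset equivalence relation of $H$. We also prove this dichotomy for solvable Borel subgroups, normal or not. This answers a question going back to Kechris and Louveau for these two classes of subgroups, and extends Solecki's theorem on abelian ones.
\end{abstract}

\section{Introduction}

Many uncountable groups are first met as Borel subgroups of a Polish group, and are far from being closed there. Such a subgroup $H$ of $G$ is called \textit{Polishable} if it has a Polish group topology for which the inclusion into $G$ is continuous. When this topology exists it is unique, and it makes Baire category methods available on $H$. For instance, $\ell^2$ is Polishable in $\mathbb{R}^\omega$ while $\ell^\infty$ is not.

Non-Polishability is usually proved one group at a time, and it is natural to ask whether a single obstruction accounts for every case. There is a well-known candidate. Let $E_H$ be the \textit{coset equivalence relation} on $G$, given by $xE_Hy\leftrightarrow xy^{-1}\in H$. Let $E_1$ be the relation on $(2^\omega)^\omega$ which holds between two sequences when they agree from some point on. We say that $E_1$ \textit{embeds into} $E_H$ if there is a continuous injection $\Phi:(2^\omega)^\omega\rightarrow G$ with $xE_1y\leftrightarrow\Phi(x)E_H\Phi(y)$. Kechris and Louveau \cite{kechris_louveau} proved that this never happens when $H$ is Polishable.

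The converse question goes back to their paper: must $E_1$ embed into $E_H$ whenever the Borel subgroup $H$ is not Polishable? Solecki answered it positively for ideals on $\omega$, viewed as subgroups of $2^\omega$ \cite{solecki_ideals}, and Casevitz did so for hereditary spaces of real sequences \cite{casevitz}. The most general results we know of are those of Solecki \cite{solecki_coset}, who gave a positive answer when $H$ is abelian and when $H$ is an increasing union of a sequence of Polishable subgroups. We settle the question for all normal subgroups, that is, whenever $G/H$ is a group.

\begin{thm}\label{thm_normal}
Let $H$ be a Borel normal subgroup of a Polish group $G$. Then exactly one of the following holds: $H$ is Polishable, or $E_1$ embeds into $E_H$.
\end{thm}

An abelian subgroup is normal in its closure, so this contains the abelian theorem. It also verifies, for quotient groups, the conjecture of Hjorth and Kechris \cite{hjorth_kechris} that a Borel equivalence relation either reduces $E_1$ or is reducible to the orbit equivalence relation of a Polish group action.

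\begin{cor}\label{cor_normal}
For a Borel normal subgroup $H$ of a Polish group, the following are equivalent:
\begin{enumerate}
\item $H$ is Polishable;
\item $E_H$ is Borel reducible to the orbit equivalence relation of a Borel action of a Polish group; and
\item $E_1$ is not Borel reducible to $E_H$.
\end{enumerate}
\end{cor}

The same method handles a second class of subgroups, which need not be normal in their closures. The conclusion of Corollary \ref{cor_normal} holds for them too.

\begin{thm}\label{thm_solvable}
Let $H$ be a solvable Borel subgroup of a Polish group $G$. Then exactly one of the following holds: $H$ is Polishable, or $E_1$ embeds into $E_H$.
\end{thm}

We do not settle the question for arbitrary Borel subgroups; Remark \ref{rem_open} says what is missing. Without any algebraic hypothesis we obtain the following sufficient condition. Call a set $S\subseteq G$ \textit{large} (for $H$) if $H\subseteq SC$ for some countable $C\subseteq H$.

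\begin{thm}\label{thm_cover}
Let $H$ be an analytic subgroup of a Polish group $G$. Suppose $H$ is covered by closed sets $F_0,F_1,\dots$ such that no $F_m^{-1}F_m$ is large. Then $E_1$ embeds into $E_H$.
\end{thm}

As an illustration, consider the groups of increasing homeomorphisms of $I=[0,1]$ which Cohen and Kallman \cite{cohen_kallman} showed to have no Polish group topology.

\begin{cor}\label{cor_cover}
$E_1$ embeds into the coset equivalence relation of each of the following subgroups of $\Homeo_+(I)$:
\begin{enumerate}
\item $\PL_+(I)$, the piecewise linear maps;
\item $\Homeo_+^{Lip}(I)$, the bi-Lipschitz maps; and
\item $\Diff_+^{1+\epsilon}(I)$, the diffeomorphisms with $\epsilon$-H\"older derivative, where $0<\epsilon<1$.
\end{enumerate}
\end{cor}

Some words on the method and its sources are in order. Our starting point is the argument of \cite{cohen_kallman}. There a group is written as a countable union of sets $B_n$ of bounded complexity, and Polishability is ruled out by showing that no $B_n$ has countably many translates covering the group (\cite{cohen_kallman} Lemma 2.5). The covering is defeated by a diagonal construction, or by Baire category in a Polish space of parameters, such as the space of break points, which is not itself a topological group. We use both devices, with a whole parameter space of perturbations for each set of the cover. The resulting infinite products form a copy of $E_1$.

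In the other direction, one must show that $H$ is Polishable when no such construction is possible. For this we approximate $H$ from above by a transfinite sequence of Polish groups. This idea is Solecki's (\cite{solecki_topologies}, \cite{solecki_coset}; see also Farah and Solecki \cite{farah_solecki}). We claim no novelty for it, but we prove the version we need in full.

The difficulty outside the abelian case is that each new factor in an infinite product gets conjugated by all the earlier factors, and these range over an uncountable set. The new ingredient is the following lemma, which confines the conjugating elements to an arbitrarily small open set.

\begin{lemma}\label{lemma_key}
Let $H$ be an analytic subgroup of a Polish group $G$, covered by closed sets $F_0,F_1,\dots$, and suppose $E_1$ does not embed into $E_H$. Then there are $m\in\omega$, $c_0\in H$ and a nonempty set $K\subseteq H\cap F_mc_0$ with the following property: whenever $O\subseteq G$ is an open set meeting $K$, the group $H$ is covered by countably many sets of the form $g^{-1}F_mc$ with $g\in K\cap O$ and $c\in H$.
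\end{lemma}

Section 2 contains the criterion for Polishability. In Section 3 we build copies of $E_1$ and deduce Lemma \ref{lemma_key}. Theorem \ref{thm_normal} and Corollary \ref{cor_normal} are proved in Section 4, and the remaining results in Section 5.

\section{Lemmas and Conventions}

We first recall two theorems. We also use freely the Lusin--Souslin theorem on injective Borel images and the continuity of Borel homomorphisms between Polish groups (\cite{kechris} Thms.\ 15.1 and 9.10).

\begin{thm}[Kechris--Louveau, \cite{kechris_louveau} Thm.\ 4.2]\label{thm_kl}
$E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group on a standard Borel space.
\end{thm}

\begin{thm}[Pettis, \cite{kechris} Thm.\ 9.9]\label{thm_pettis}
If $A$ is a non-meager set with the Baire property in a Polish group, then $A^{-1}A$ is a neighborhood of the identity.
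\end{thm}

Let $H$ be an analytic subgroup of a Polish group $P$. Whether a set $S\subseteq P$ is large depends only on $S\cap H$. If $S$ is large and $a,b\in H$, then $aSb$ is large, because $H\subseteq SC$ implies $H=aHa^{-1}\subseteq (aSb)(b^{-1}Ca^{-1})$. Every nonempty open subset of a second countable group topology on $H$ is large.

A \textit{family} is a nonempty Polish space $X$ together with a continuous map $x\mapsto[x]$ from $X$ to $P$ which takes its values in $H$. We write $[U]$ for the image of $U\subseteq X$. A nonempty open subset of a family is a family, and the product $X\times Y$ of two families is a family under $[(x,y)]=[x][y]$. The next lemma is a standard exhaustion argument.

\begin{lemma}\label{lemma_exhaust}
Let $\mathcal{F}$ be a collection of closed subsets of $P$, and suppose $H$ is not covered by countably many members of $\mathcal{F}$. Then there is a family $X$ such that no nonempty open $U\subseteq X$ has $[U]$ contained in a member of $\mathcal{F}$.
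\end{lemma}

\begin{proof}
Fix a continuous map $x\mapsto[x]$ of $\omega^\omega$ onto $H$. Let $V$ be the union of the basic open sets whose images are covered by countably many members of $\mathcal{F}$. Then $[V]$ is so covered, so $X=\omega^\omega\setminus V$ is a nonempty closed set. If $U$ is basic open and $[U\cap X]$ lies in a member of $\mathcal{F}$, then $[U]$ is covered by countably many members. Hence $U\subseteq V$ and $U\cap X=\emptyset$.
\end{proof}

Now let $H$ be a Borel subgroup of a Polish group $G$. A \textit{hull} of $H$ is a subgroup $P$ with $H\leq P\leq G$, equipped with a Polish group topology in which $H$ is dense and the inclusion $P\rightarrow G$ is continuous. Note that $H$ is Borel in $P$, and that an embedding of $E_1$ into the coset relation of $H$ on $P$ is also an embedding into the coset relation of $H$ on $G$. Say that $H$ has the \textit{covering property in $P$} if every countable cover of $H$ by closed subsets of $P$ has a large member.

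\begin{lemma}\label{lemma_refine}
Suppose $H$ has the covering property in the hull $P$. Then there is a hull $P'$, continuously included in $P$, whose topology $\tau'$ on $H$ satisfies the following for every large closed $S\subseteq P$:
\begin{enumerate}
\item $S\cap H$ has nonempty $\tau'$-interior; and
\item $H\cap\overline{SS^{-1}}$ is a $\tau'$-neighborhood of $e$, where the closure is taken in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the collection of large closed subsets of $P$. By Lemma \ref{lemma_exhaust}, applied to the closed sets which are not large, there is a family $Z$ such that $\overline{[U]}\in\mathcal{L}$ for every nonempty open $U\subseteq Z$. We make four observations about sets $S,T\in\mathcal{L}$.

(a) \textit{Every family has a nonempty open subset $U$ with $[U]\subseteq Sc$ for some $c\in H$.} This is the Baire category theorem in the family.

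(b) \textit{$S^{-1}\in\mathcal{L}$.} Apply (a) to $Z$ with the map $z\mapsto[z]^{-1}$. We get $\overline{[U]}\subseteq c^{-1}S^{-1}$, so $S^{-1}$ is large. In particular, countably many left translates of $S$ by elements of $H$ also cover $H$.

(c) \textit{There are $A,B\in\mathcal{L}$ with $AB\subseteq S$.} Apply (a) to $Z\times Z$ to get $[U_1][U_2]\subseteq Sc$, and put $A=\overline{[U_1]}$ and $B=\overline{[U_2]}c^{-1}$.

(d) \textit{There are $c,d\in H$ with $S\cap Tc\in\mathcal{L}$ and $S\cap dT\in\mathcal{L}$.} Indeed $H$ is covered by countably many sets $Sc_1\cap Tc_2$ with $c_1,c_2\in H$. One of them is large, and we translate it by $c_1^{-1}$. By (b), the same argument works with left translates.

For $S\in\mathcal{L}$ put $N_S=\overline{SS^{-1}}$. These sets are closed and symmetric and contain $e$. They form a filter base by (d), since $N_{S\cap Tc}\subseteq N_S\cap N_T$. By (a), the countably many sets $N_{\overline{[U]}}$, with $U$ basic open in $Z$, generate the same filter. Also $hN_Sh^{-1}=N_{hS}$ for $h\in H$.

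We claim that every $S\in\mathcal{L}$ contains a set $N_Rd$ with $R\in\mathcal{L}$ and $d\in H$. Take $AB\subseteq S$ as in (c). By (b) and (d) there is $d\in H$ with $R=A\cap dB^{-1}\in\mathcal{L}$. Then $RR^{-1}\subseteq ABd^{-1}\subseteq Sd^{-1}$, and the claim follows because $S$ is closed.

Next, given $S\in\mathcal{L}$, take $AB\subseteq S$ again and use the claim to find $N_{R_1}d_1\subseteq A$ and $N_{R_2}d_2\subseteq B$. Choose $R\in\mathcal{L}$ with $N_R\subseteq N_{R_1}\cap d_1N_{R_2}d_1^{-1}$. Then $N_RN_Rd_1d_2\subseteq S$. In particular $d_1d_2\in S$, and so $N_RN_R\subseteq N_S$.

It follows that the sets $H\cap N_S$ form a neighborhood base at $e$ for a first countable group topology $\tau'$ on $H$. Property (2) holds by definition, and (1) is the claim above. Every closed neighborhood of $e$ in $P$ belongs to $\mathcal{L}$, so $\tau'$ refines the topology inherited from $P$ and is Hausdorff. Every $N_S$ is large, so $\tau'$ is separable.

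Let $P'$ be the completion of $(H,\tau')$ in its two-sided uniformity. This is a Polish group, and the inclusion of $H$ extends to a continuous homomorphism $P'\rightarrow P$ (see \cite{gao} Ch.\ 2). It remains to see that this map is injective. Suppose $h_i\in H$ converge to $g$ in $P'$ and to $e$ in $P$. For each $S\in\mathcal{L}$ we have $h_ih_j^{-1}\in N_S$ for all large $i,j$. Letting $j\rightarrow\infty$ in $P$ gives $h_i\in N_S$ for all large $i$. Thus $h_i\rightarrow e$ in $\tau'$, and $g=e$.
\end{proof}

\begin{lemma}[after Solecki]\label{lemma_polishable}
Let $H$ be a Borel subgroup of a Polish group $G$. If $H$ has the covering property in every hull, then $H$ is Polishable.
\end{lemma}

\begin{proof}
Define hulls $P_\alpha$ for $\alpha<\omega_1$ as follows. Let $P_0$ be the closure of $H$ in $G$, and let $P_{\alpha+1}=P_\alpha'$ be given by Lemma \ref{lemma_refine}. For a limit ordinal $\lambda$, let $P_\lambda$ be the closure of the diagonal copy of $H$ in $\prod_{\alpha<\lambda}P_\alpha$. This closure consists of constant sequences, so it is a hull. Let $\tau_\alpha$ be the topology which $P_\alpha$ induces on $H$; these topologies increase with $\alpha$. Write $\cl_\alpha$ for closure in $P_\alpha$.

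We first observe:
\begin{equation}\label{eq_interior}
\parbox{0.8\textwidth}{if $F\subseteq H$ is $\tau_\alpha$-closed, then for every $\beta$ the $\tau_\beta$-interior of $F$ is contained in its $\tau_{\alpha+1}$-interior.}
\end{equation}
Indeed, if $x$ is in the $\tau_\beta$-interior of $F$, choose a $\tau_\beta$-neighborhood $V$ of $e$ with $VV^{-1}x\subseteq F$. The set $\cl_\alpha V$ is large, so $H\cap\cl_\alpha(VV^{-1})$ is a $\tau_{\alpha+1}$-neighborhood of $e$ by Lemma \ref{lemma_refine} (2). Its right translate by $x$ lies in $F$.

Call a subset of $H$ \textit{negligible} if it is covered by countably many sets, each of which is $\tau_\alpha$-closed for some $\alpha<\omega_1$ and is not large. Countably many such sets are all closed in a single $\tau_\alpha$, so the covering property shows that $H$ is not negligible.

Let $\mathcal{D}$ be the class of all $A\subseteq G$ for which there are $\alpha<\omega_1$ and a $\tau_\alpha$-open set $O\subseteq H$ such that
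\begin{enumerate}
\item[(i)] $(A\cap H)\triangle O$ is negligible; and
\item[(ii)] $(A\cap P_\beta)\triangle\cl_\beta O$ is meager in $P_\beta$ whenever $\alpha\leq\beta<\omega_1$.
\end{enumerate}
We show that $\mathcal{D}$ contains the Borel sets. Note that since $H$ is dense in $P_\beta$, a $\tau_\beta$-open set $O$ has the form $H\cap\widetilde{O}$, where $\widetilde{O}$ is open in $P_\beta$ and $\cl_\beta O=\cl_\beta\widetilde{O}$. Thus $\cl_\beta O$ differs from $\widetilde{O}$ by a nowhere dense set.

An open set $A$ belongs to $\mathcal{D}$, as witnessed by $\alpha=0$ and $O=A\cap H$. If $A_i\in\mathcal{D}$ is witnessed by $\alpha_i$ and $O_i$ for $i\in\omega$, then $\bigcup_iA_i\in\mathcal{D}$ is witnessed by $\sup_i\alpha_i$ and $\bigcup_iO_i$.

For complements, suppose $A\in\mathcal{D}$ is witnessed by $\alpha$ and $O$. Put $F=H\setminus O$ and let $O'$ be the $\tau_{\alpha+1}$-interior of $F$. The set $F\setminus O'$ is $\tau_{\alpha+1}$-closed. If it were large, it would have nonempty $\tau_{\alpha+2}$-interior by Lemma \ref{lemma_refine} (1), contrary to \eqref{eq_interior}. So it is negligible, and (i) holds for $G\setminus A$ and $O'$. For $\beta\geq\alpha+1$, the set $O'$ is the $\tau_\beta$-interior of $F$, again by \eqref{eq_interior}. Hence the corresponding open sets $\widetilde{O}$ and $\widetilde{O'}$ of $P_\beta$ are disjoint and have dense union, which gives (ii). So $G\setminus A\in\mathcal{D}$.

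In particular $H\in\mathcal{D}$, witnessed by some $\alpha$ and $O$. Since $H$ is not negligible, (i) shows that $O\neq\emptyset$. By (ii), $H$ is non-meager in $P_\alpha$. Theorem \ref{thm_pettis} shows that $H$ is an open, hence closed, subgroup of $P_\alpha$, and so $H=P_\alpha$.
\end{proof}

\section{$E_1$ as a set of infinite products}

In this section $H$ is an analytic subgroup of a Polish group $G$. Given a closed set $F\subseteq G$, call a family $X$ \textit{$F$-free} if there are no nonempty open $U\subseteq X$ and $c\in H$ with $[U]\subseteq Fc$. Nonempty open subsets of an $F$-free family are $F$-free. Moreover, if $X$ is $F$-free then so is $X\times Y$ for every family $Y$, since $[U][V]\subseteq Fc$ implies $[U]\subseteq Fc[y]^{-1}$ for any $y\in V$. There is no corresponding statement for $Y\times X$.

We will build an embedding of the form $\Phi(x)=p_0(x)p_1(x)p_2(x)\cdots$ with all $p_i(x)\in H$. The factor $p_i(x)$ will depend on all the coordinates of $x$ from the $i$-th one on. Thus, when $x$ and $y$ differ in coordinate $n$, all of the first $n+1$ factors may be varied independently for $x$ and for $y$. This is why only the product of these factors needs to be free, and not the last factor alone.

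\begin{lemma}\label{lemma_embed}
Let $F_0,F_1,\dots$ be closed sets covering $H$. Suppose that for every $m$ and every family $X$, there are a nonempty open $U\subseteq X$ and a family $Y$ such that $U\times Y$ is $F_m$-free. Then $E_1$ embeds into $E_H$.
\end{lemma}

\begin{proof}
Renumber so that $e\in F_0$. Fix a sequence $(n_s)_{s\in\omega}$ with $n_s\leq s$ which takes every value in $\omega$ infinitely often. Identify $(2^\omega)^\omega$ with $2^\omega$ by letting the digits at the places $\{s:n_s=n\}$ form the $n$-th coordinate. For two binary sequences $u,v$ of the same finite or infinite length, write $u\sim_iv$ if $u(t)=v(t)$ at all places $t$ with $n_t\geq i$. Then $xE_1y$ if and only if $x\sim_iy$ for some $i$.

Fix a complete metric on $G$. At stage $s$ we choose a family $X_s$ with a complete metric. For each $u\in2^s$ we also choose an open set $W(u)\subseteq G$ and nonempty open sets $O_i(u)\subseteq X_i$ for $i\leq s$. Write $B_n(u)=O_0(u)\times\dots\times O_n(u)$ for $n\leq s$. Call $w,w'\in2^{s+1}$ a \textit{split pair} if $w|s\sim_{n_s}w'|s$ and $w(s)\neq w'(s)$. We require the following for all $s$ and all $u,v\in2^s$:
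\begin{enumerate}
\item $O_i(u)=O_i(v)$ whenever $i\leq s$ and $u\sim_iv$;
\item $[B_s(u)]\subseteq W(u)$;
\item $B_s(u)$ is $F_m$-free for all $m\leq s$;
\item if $w\in2^{s+1}$ extends $u$ and $i\leq s$, then $W(w)$ and $O_i(w)$ have diameter at most $2^{-s}$, and their closures lie in $W(u)$ and $O_i(u)$ respectively; and
\item if $w,w'\in2^{s+1}$ is a split pair, then $W(w)W(w')^{-1}$ is disjoint from $F_0\cup\dots\cup F_{n_s}$.
\end{enumerate}

The hypothesis, applied to a one-point family, gives an $F_0$-free family $X_0$. Put $O_0(\emptyset)=X_0$ and $W(\emptyset)=G$.

Suppose stage $s$ is complete, and let $n=n_s$. For $w\in2^{s+1}$ and $i\leq s$, start with $O_i(w)=O_i(w|s)$. We will shrink these sets finitely many times. To \textit{shrink} $O_i(w)$ always means to replace it by a nonempty open subset, simultaneously for all members of the $\sim_i$-class of $w$. This preserves (1).

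\textit{Step 1: separating the split pairs.} Consider in turn each split pair $w,w'$ and each $m\leq n$. The family $B_n(w)$ is an open subset of $B_n(w|n)$, so it is $F_m$-free by (3). Pick $b'\in B_n(w')$ and then $b\in B_n(w)$ with $[b]\notin F_m[b']$. For $i\leq n$ we have $w\not\sim_iw'$, so $O_i(w)$ and $O_i(w')$ may be shrunk independently. Shrink them around the coordinates of $b$ and $b'$ so that
\[ [B_n(w)][B_n(w')]^{-1}\cap F_m=\emptyset. \]
This relation survives all later shrinking.

\textit{Step 2: choosing the sets $W(w)$.} Pick points $o_i(w)\in O_i(w)$ depending only on the $\sim_i$-class of $w$, and put $g(w)=[o_0(w)]\cdots[o_s(w)]$. By (2), $g(w)\in W(w|s)$. If $w,w'$ is a split pair, then $w\sim_iw'$ for all $i>n$, so the factors with $i>n$ cancel in $g(w)g(w')^{-1}$. By Step 1, this element lies outside the closed set $F_0\cup\dots\cup F_n$. We may therefore choose open sets $W(w)\ni g(w)$ as required in (4) and (5). Then shrink the sets $O_i(w)$ around the points $o_i(w)$ so that (4) holds and $[B_s(w)]\subseteq W(w)$ for all $w$.

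\textit{Step 3: adding a factor.} Start with a one-point family $X$, and consider in turn each $w\in2^{s+1}$ and each $m\leq s+1$. By hypothesis there are a nonempty open set $U\subseteq B_s(w)\times X$ and a family $Y$ such that $U\times Y$ is $F_m$-free. We may take $U=O_0'\times\dots\times O_s'\times X'$. Shrink each $O_i(w)$ to $O_i'$, and replace $X$ by $X'\times Y$. Freeness obtained earlier in this step is preserved, because we only pass to open subsets and add factors on the right. At the end, $B_s(w)\times X$ is $F_m$-free for all $w$ and all $m\leq s+1$.

Pick $x_0\in X$, and let $X_{s+1}$ be the space $X$ with the map $x\mapsto[x][x_0]^{-1}$. This does not affect freeness, and $x_0$ is now sent to $e$. Since $[B_s(w)]\subseteq W(w)$, we can shrink the sets $O_i(w)$ once more, around points chosen as in Step 2, and take all the $O_{s+1}(w)$ to be the same small neighborhood of $x_0$, so that $[B_{s+1}(w)]\subseteq W(w)$. This completes stage $s+1$.

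For $x\in2^\omega$, let $\Phi(x)$ be the unique point of $\bigcap_sW(x|s)$. Let $o_i(x)$ be the unique point of $\bigcap_{s\geq i}O_i(x|s)$, and put $p_i(x)=[o_i(x)]\in H$. The map $\Phi$ is continuous by (4), and by (2),
\[ \Phi(x)=\lim_{s\rightarrow\infty}p_0(x)p_1(x)\cdots p_s(x). \]
If $x\sim_iy$, then $p_j(x)=p_j(y)$ for all $j\geq i$ by (1), and so
\[ \Phi(x)\Phi(y)^{-1}=p_0(x)\cdots p_{i-1}(x)\big(p_0(y)\cdots p_{i-1}(y)\big)^{-1}\in H. \]

Now suppose $x\not\sim_my$, and let $s$ be least with $n_s\geq m$ and $x(s)\neq y(s)$. Then $x|s\sim_my|s$, so $x|(s+1),y|(s+1)$ is a split pair. By (5), $\Phi(x)\Phi(y)^{-1}\notin F_m$. Taking $m=0$ shows that $\Phi$ is injective. If $x$ and $y$ are not $E_1$-equivalent, then the argument applies to every $m$, and $\Phi(x)\Phi(y)^{-1}\notin H$.
\end{proof}

\begin{lemma:key}
Let $H$ be an analytic subgroup of a Polish group $G$, covered by closed sets $F_0,F_1,\dots$, and suppose $E_1$ does not embed into $E_H$. Then there are $m\in\omega$, $c_0\in H$ and a nonempty set $K\subseteq H\cap F_mc_0$ with the following property: whenever $O\subseteq G$ is an open set meeting $K$, the group $H$ is covered by countably many sets of the form $g^{-1}F_mc$ with $g\in K\cap O$ and $c\in H$.
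\end{lemma:key}

\begin{proof}
By Lemma \ref{lemma_embed}, there are $m$ and a family $X$ such that $U\times Y$ fails to be $F_m$-free for every nonempty open $U\subseteq X$ and every family $Y$. Taking $Y$ to be a point, we find a nonempty open $X'\subseteq X$ and $c_0\in H$ with $[X']\subseteq F_mc_0$. Put $K=[X']$.

Let $O$ be an open set meeting $K$, and put $U=\{x\in X':[x]\in O\}$. If the conclusion fails for $O$, then Lemma \ref{lemma_exhaust} gives a family $Y$ no nonempty open subset of which is mapped into a set $g^{-1}F_mc$ with $g\in K\cap O$ and $c\in H$. But $U\times Y$ is not $F_m$-free, so $[U'][Y']\subseteq F_mc$ for some nonempty open $U'\subseteq U$ and $Y'\subseteq Y$ and some $c\in H$. Any $g\in[U']$ then gives $[Y']\subseteq g^{-1}F_mc$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm_normal}}

Lemma \ref{lemma_key} produces a cover by two-sided translates, whereas Lemma \ref{lemma_polishable} calls for one-sided translates. For a normal subgroup we can close this gap by first refining the cover to one which is insensitive to conjugation by small elements. We state the result for a homomorphic image of $H$, since Section 5 uses it in that form.

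\begin{lemma}\label{lemma_conjugate}
Let $H$ be an analytic subgroup of a Polish group $P$, and suppose $E_1$ does not embed into the coset relation of $H$ on $P$. Let $\rho:P\rightarrow Q$ be a continuous homomorphism into a Polish group, such that $\rho(H)$ is dense and normal in $Q$. Then every countable cover of $\rho(H)$ by closed subsets of $Q$ has a member which is large for $\rho(H)$.
\end{lemma}

\begin{proof}
Let $(F_m)_{m\in\omega}$ be such a cover. For each $m$ and each nonempty set $V$ in a countable base of $Q$, put
\[ F_{m,V}=\{d\in Q:qdq^{-1}\in F_m\text{ for all }q\in V\}. \]
These sets are closed. If $d\in\rho(H)$, then the continuous map $q\mapsto qdq^{-1}$ sends all of $Q$ into $\rho(H)\subseteq\bigcup_mF_m$. By the Baire category theorem in $Q$, we have $d\in F_{m,V}$ for some $m$ and $V$. So the countably many closed sets $\rho^{-1}(F_{m,V})$ cover $H$.

Apply Lemma \ref{lemma_key} to this cover. It selects one set $\rho^{-1}(F_{m,V})$ and a nonempty set $K\subseteq H$. Fix $k\in K$, and use density to choose $h\in\rho(H)\cap V\rho(k)$. The open set
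\[ O=\{g\in P:h\rho(g)^{-1}\in V\} \]
contains $k$. Hence there are $g_i\in K\cap O$ and $c_i\in H$, for $i\in\omega$, with
\[ \rho(H)\subseteq\bigcup_{i\in\omega}\rho(g_i)^{-1}F_{m,V}\,\rho(c_i). \]
Since $h\rho(g_i)^{-1}\in V$, we have $h\rho(g_i)^{-1}F_{m,V}\,\rho(g_i)h^{-1}\subseteq F_m$. Therefore
\[ \rho(H)\subseteq\bigcup_{i\in\omega}h^{-1}F_m\,h\rho(g_i^{-1}c_i). \]
Thus $h^{-1}F_m$ is large for $\rho(H)$, and so is $F_m$.
\end{proof}

\begin{thm:normal}
Let $H$ be a Borel normal subgroup of a Polish group $G$. Then exactly one of the following holds: $H$ is Polishable, or $E_1$ embeds into $E_H$.
\end{thm:normal}

\begin{proof}
If $H$ is Polishable, then $E_H$ is the orbit equivalence relation of a continuous action of a Polish group. So the two alternatives exclude each other by Theorem \ref{thm_kl}.

Suppose $E_1$ does not embed into $E_H$, and let $P$ be any hull of $H$. Then $H$ is dense and normal in $P$, and $E_1$ does not embed into the coset relation of $H$ on $P$. By Lemma \ref{lemma_conjugate}, with $\rho$ the identity map, $H$ has the covering property in $P$. Lemma \ref{lemma_polishable} now shows that $H$ is Polishable.
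\end{proof}

\begin{cor:normal}
For a Borel normal subgroup $H$ of a Polish group, the following are equivalent:
\begin{enumerate}
\item $H$ is Polishable;
\item $E_H$ is Borel reducible to the orbit equivalence relation of a Borel action of a Polish group; and
\item $E_1$ is not Borel reducible to $E_H$.
\end{enumerate}
\end{cor:normal}

\begin{proof}
The action of $H$ by left translation shows that (1) implies (2). Theorem \ref{thm_kl} shows that (2) implies (3), and Theorem \ref{thm_normal} that (3) implies (1).
\end{proof}

\section{Related Results}

For solvable groups we need one more known result, the selection theorem of Burgess (\cite{burgess}; see also \cite{kechris} Exercise 18.20). It says that if the orbit equivalence relation of a Borel action of a Polish group on a standard Borel space is Borel reducible to equality on a Polish space, then some Borel set meets each orbit in exactly one point.

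\begin{thm:solvable}
Let $H$ be a solvable Borel subgroup of a Polish group $G$. Then exactly one of the following holds: $H$ is Polishable, or $E_1$ embeds into $E_H$.
\end{thm:solvable}

\begin{proof}
As before, the alternatives exclude each other. Suppose $E_1$ does not embed into $E_H$. We prove that $H$ is Polishable by induction on its derived length, the trivial group being the base case.

We may assume that $H$ is dense in $G$. Let $N$ be the closure of the commutator subgroup $[H,H]$. Then $N$ is a closed normal subgroup of $G$, the Polish group $G/N$ is abelian, and $N$ has smaller derived length than $H$. Put $A=H\cap N$. The coset relation of $A$ on $N$ is the restriction of $E_H$, so $A$ is Polishable by the induction hypothesis. We give $A$ its Polish topology.

Let $\pi:G\rightarrow G/N$ be the quotient map, and put $L=\pi(H)$. The orbits of the action of $A$ on $H$ by translation are the fibers of $\pi|H$. By Burgess's theorem they have a Borel transversal. Since $\pi$ is injective on the transversal, $L$ is Borel in $G/N$ and there is a Borel map $\sigma:L\rightarrow H$ with $\pi(\sigma(z))=z$ for all $z\in L$.

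We claim that $L$ is Polishable. Let $Q$ be a hull of $L$ in $G/N$, and let $P$ be the closure of $\{(h,\pi(h)):h\in H\}$ in $G\times Q$. Every $(g,q)\in P$ satisfies $\pi(g)=q$, so the first projection identifies $P$ with a hull of $H$. The second projection is a continuous homomorphism $\rho:P\rightarrow Q$ with $\rho(H)=L$, and $L$ is dense and normal in the abelian group $Q$. By Lemma \ref{lemma_conjugate}, $L$ has the covering property in $Q$. The claim follows from Lemma \ref{lemma_polishable}, and we give $L$ its Polish topology.

Now let $P$ be any hull of $H$. The inclusion $A\rightarrow P$ is a Borel homomorphism, hence continuous. The Borel map $\sigma:L\rightarrow P$ is continuous on some dense $G_\delta$ set $Z\subseteq L$. So $Z\times Z\times A$ is a family under
\[ [(z_1,z_2,a)]=\sigma(z_1)\sigma(z_2)a. \]
We check that the image of every nonempty open box $U_1\times U_2\times V$ is large. Write $U_i=Z\cap O_i$ with $O_i$ open in $L$. If $q\in O_1O_2$, then $U_1\cap qU_2^{-1}$ is comeager in the nonempty open set $O_1\cap qO_2^{-1}$, and so $q\in U_1U_2$. Thus $U_1U_2$ is open in $L$, and $L=U_1U_2\pi(C)$ for some countable $C\subseteq H$. Also $A=VD$ for some countable $D\subseteq A$. Given $h\in H$, write $\pi(h)=z_1z_2\pi(c)$ with $z_i\in U_i$ and $c\in C$. Then
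\[ h\in\sigma(z_1)\sigma(z_2)Ac\subseteq[U_1\times U_2\times V]\,DC, \]
as required.

By the Baire category theorem, any countable cover of $H$ by closed subsets of $P$ has a member containing the image of such a box. So $H$ has the covering property in every hull, and is Polishable by Lemma \ref{lemma_polishable}.
\end{proof}

\begin{thm:cover}
Let $H$ be an analytic subgroup of a Polish group $G$. Suppose $H$ is covered by closed sets $F_0,F_1,\dots$ such that no $F_m^{-1}F_m$ is large. Then $E_1$ embeds into $E_H$.
\end{thm:cover}

\begin{proof}
If not, take $m$, $c_0$ and $K$ from Lemma \ref{lemma_key}, and let $O=G$. Every $g\in K$ satisfies $g^{-1}\in c_0^{-1}F_m^{-1}$. So $H$ is covered by countably many sets $c_0^{-1}F_m^{-1}F_mc$ with $c\in H$, and $F_m^{-1}F_m$ is large.
\end{proof}

\begin{cor:cover}
$E_1$ embeds into the coset equivalence relation of each of the subgroups $\PL_+(I)$, $\Homeo_+^{Lip}(I)$ and $\Diff_+^{1+\epsilon}(I)$ of $\Homeo_+(I)$.
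\end{cor:cover}

\begin{proof}
Let $H$ be one of these groups. Let $B_n$ consist of those $f\in H$ which, respectively, have at most $n$ break points; are such that $f$ and $f^{-1}$ have Lipschitz constant at most $n$; or are such that $f'$ and $(f^{-1})'$ have $\epsilon$-H\"older constant at most $n$. These sets are symmetric and cover $H$. It is shown in Sections 4 and 5 of \cite{cohen_kallman} that each $B_n^2$ lies in some $B_m$, and that no $B_m$ is large. Each $B_n$ is $\sigma$-compact in $\Homeo_+(I)$, by the proof of \cite{cohen_kallman} Proposition 4.1 in the first case and by the Arzel\`a--Ascoli theorem in the other two. So $H$ is a countable union of compact sets $F$, each with $F^{-1}F$ inside some $B_m$, and Theorem \ref{thm_cover} applies.
\end{proof}

\begin{rem}\label{rem_open}
Suppose some Borel subgroup $H$ were neither Polishable nor such that $E_1$ embeds into $E_H$. By Lemma \ref{lemma_polishable}, in some hull it would have a countable closed cover with no large member. By Lemma \ref{lemma_key} and Theorem \ref{thm_cover}, some member $F$ of this cover would nevertheless have countably many two-sided translates covering $H$, and $F^{-1}F$ would be large. We do not know whether this can happen. Ruling it out is all that is needed to answer the question for every Borel subgroup.
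\end{rem}

Finally, normality in the whole ambient group is more than the argument needs.

\begin{cor}
A Borel subgroup $H$ of a Polish group $G$ is Polishable if and only if both of the following hold:
\begin{enumerate}
\item $H$ is normal in some Polishable subgroup of $G$; and
\item $E_1$ does not embed into $E_H$.
\end{enumerate}
\end{cor}

\begin{proof}
A Polishable subgroup is normal in itself, and satisfies (2) by Theorem \ref{thm_kl}. Conversely, apply Theorem \ref{thm_normal} inside the subgroup given by (1), equipped with its Polish topology.
\end{proof}

\end{document}
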